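\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\inv}{^{-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tmin}{T_{\min}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newtheorem*{thmlevitt}{Theorem (Levitt \cite{levitt})}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{thmexample}{Theorem~\ref{thm:example}}
\newtheorem*{thmlength}{Theorem~\ref{thm:length}}
\newtheorem*{cordendrite}{Corollary~\ref{cor:dendrite}}

\numberwithin{equation}{section}

\begin{document}

\title{Non-nesting actions of finitely generated groups on $\R$-trees}
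\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Levitt showed that a non-nesting action of a finitely presented group on an $\R$-tree gives rise to an isometric action whose arc stabilizers fix arcs of the original tree. We settle the case of finitely generated groups. The isometric action still exists, and its arc stabilizers fix arcs or germs of arcs. Germs cannot be avoided: Levitt's statement fails for a finitely generated group acting with cyclic arc stabilizers.

The main tool is an invariant length on the tree itself, which exists as soon as the action has finite support and no arc contains two non-overlapping translates of itself. As an application, we remove finite presentation from Bowditch's splitting theorem for convergence groups on dendrites.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An action of a group $G$ by homeomorphisms on an $\R$-tree $T$ is non-nesting if no element maps an arc onto a proper subarc of itself. Isometric actions have this property. So do actions built from cut points of boundaries, which come with no invariant metric (see \cite{bowditch,swarup}). To apply the structure theory of isometric actions to them, one must first produce an isometric action and control its arc stabilizers. Levitt did this for finitely presented groups.

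In this article we answer the question of whether finite generation is enough. Our main result is:

\begin{thmmain}
Let $G$ be a finitely generated group with a non-nesting action on an $\R$-tree $T$, with no global fixed point. Then $G$ has a minimal isometric action on an $\R$-tree $T_0$, with no global fixed point, such that one of the following holds:
\begin{enumerate}
\item the stabilizer of each arc of $T_0$ fixes an arc of $T$;
\item $T_0$ is simplicial, and each edge stabilizer is the stabilizer of a direction of $T$, hence the union of an increasing sequence of arc stabilizers of $T$.
\end{enumerate}
Every subgroup fixing a point of the minimal subtree of $T$ fixes a point of $T_0$. This includes every finitely generated subgroup fixing a point of $T$.
\end{thmmain}

Thus Levitt's theorem holds without change for finitely generated groups when the arc stabilizers of $T$ satisfy the ascending chain condition. If they are trivial, abelian or amenable, or contain no free group of rank two, then the same is true in $T_0$. In general, however, the second case cannot be discarded.

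\begin{thmexample}
There is a finitely generated group $G$ with the following properties.
\begin{enumerate}
\item $G$ has a non-nesting action on an $\R$-tree with cyclic arc stabilizers and no global fixed point.
\item Every isometric action of $G$ on an $\R$-tree with cyclic arc stabilizers has a global fixed point.
\end{enumerate}
\end{thmexample}

\subsection{Actions on the line}

The model for these results is one-dimensional. A finitely generated group of increasing homeomorphisms of $\R$ without crossed elements preserves a Radon measure; see \cite{navas} for an account of this theorem and of the work of Plante, Solodov and Beklaryan. Integrating the measure gives an action by translations. For finitely generated pseudo-groups, invariant measures were constructed by Sacksteder \cite{sacksteder}.

\subsection{Finitely presented groups}

For trees, the reference statement is the following.

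\begin{thmlevitt}
Let $G$ be a finitely presented group with a non-nesting action on an $\R$-tree $T$, with no global fixed point. Then $G$ acts by isometries on an $\R$-tree $T_0$ with no global fixed point, and every subgroup fixing an arc of $T_0$ fixes an arc of $T$. Given finitely many finitely generated subgroups, each fixing a point of $T$, one may require that each fixes a point of $T_0$.
\end{thmlevitt}

Levitt restricts a generating set to a finite subtree and applies Sacksteder's theorem to the resulting system of maps. Finite presentation ensures that the subtree can be taken large enough to see all relations of $G$. The theorem was extended to median pretrees by Bowditch and Crisp \cite{bc}, and to relatively finitely presented groups by Dasgupta and Hruska \cite{dh}. Both extensions keep a finiteness hypothesis on the relations.

For a finitely generated group, the bare existence of an isometric action without fixed point already follows from Levitt's theorem. Indeed, by Stalder \cite{stalder}, a finitely generated group with the fixed point property on $\R$-trees is a quotient of a finitely presented group with this property. That argument gives no information on stabilizers, which is what the applications need. To our knowledge, their control has remained open.

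\subsection{Invariant lengths}

We use no approximation of the group or of the action. Instead, we construct a measure on a finite subtree which is invariant under all elements of $G$ at once.

A length on $T$ assigns a non-negative number to each arc, additively under subdivision. An action has finite support if there is a finite subtree $K$ such that each arc is covered by finitely many translates of $K$. An arc doubles if it contains two non-overlapping translates of itself.

\begin{thmlength}
Let a group $G$ act by homeomorphisms on an $\R$-tree $T$ which is not a point, with finite support. If no arc doubles, then $T$ carries a non-zero $G$-invariant length.
\end{thmlength}

No assumption is made on $G$, and the assumption on the action is weaker than non-nesting. The proof combines two classical ideas. As in Tarski's theorem \cite{tarski}, the only obstruction to an invariant length is a paradoxical decomposition, here of a finite union of arcs. Such a decomposition defines a piecewise monotone map of exponential growth. We extract a doubling arc from it by a count modelled on the horseshoe theorem of Misiurewicz and Szlenk \cite{ms}.

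\subsection{Splittings}

Bowditch \cite{bowditch} proved that a one-ended finitely presented group without infinite torsion subgroups, acting non-trivially as a convergence group on a dendrite, splits over a two-ended subgroup. Theorem~\ref{thm:main} and Guirardel's structure theorem \cite{guirardel} give this for finitely generated groups.

\begin{cordendrite}
Let $G$ be a finitely generated group with no infinite locally finite subgroup. If $G$ acts as a convergence group on a dendrite with no global fixed point, then $G$ splits over a finite or two-ended subgroup.
\end{cordendrite}

\section{Non-nesting actions}\label{sec:nonnesting}

The facts in this section are standard (compare \cite{levitt,serre}). We include proofs, since no metric is preserved.

\subsection{Definitions}

Let $T$ be an $\R$-tree. An \textbf{arc} is a segment $[x,y]$ with $x\neq y$. Two arcs \textbf{overlap} if their intersection contains an arc. A \textbf{subtree} is a non-empty subset containing the segment between any two of its points. It is \textbf{finite} if it is a finite union of segments, and \textbf{closed} if it meets each arc in a closed set.

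Every point has a projection to a closed subtree, and two disjoint closed subtrees are joined by a unique arc meeting each of them in one point, their \textbf{bridge}. Finitely many subtrees which meet pairwise have a common point (Helly's property).

A \textbf{direction} at $x$ is a connected component $\delta$ of $T\smallsetminus\{x\}$. An arc \textbf{carries} $\delta$ if it contains $x$ and meets $\delta$. Equivalently, exactly one of its endpoints lies in $\delta$.

Let $G$ act on $T$ by homeomorphisms. The \textbf{stabilizer} of an arc is the subgroup fixing it pointwise. The stabilizer of a direction is the subgroup preserving it; it fixes the base point. The action is \textbf{non-nesting} if $gI\subseteq I$ implies $gI=I$ for every arc $I$ and every $g\in G$. An arc $I$ \textbf{doubles} if there are $g,h\in G$ such that $gI$ and $hI$ lie in $I$ and do not overlap. In a non-nesting action no arc doubles.

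\begin{lem}\label{lem:germ}
The following are equivalent:
\begin{enumerate}
\item the action is non-nesting;
\item an element preserving a direction $\delta$ at $x$ fixes an arc $[x,y]$ with $y\in\delta$;
\item there is no $h\in G$ and arc $[x,y]$ such that $hx=x$ and $h$ moves every point of $(x,y]$ strictly towards $x$ inside this arc.
\end{enumerate}
When they hold, an element fixing two points fixes the arc between them.
\end{lem}

\begin{proof}
Assume (1). If $g$ fixes $x$ and $y$, and $z\in(x,y]$, then one of $[x,z]$ and $g[x,z]$ contains the other, so $gz=z$. This is the last assertion. Now let $g$ preserve $\delta$, pick $z\in\delta$, and write $[x,z]\cap[x,gz]=[x,y]$, so that $y\in\delta$. Both $y$ and $g\inv y$ lie in $[x,z]$. As before they are equal, and (2) follows.

Clearly (2) implies (3). Finally, suppose that $gI\subsetneq I$. Then $h=g^2$ maps $I$ properly into itself and preserves its orientation, so it moves an endpoint $y$. The sequence $h^ny$ is strictly monotone in $I$, and its limit $x$ contradicts (3).
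\end{proof}

In particular, in a non-nesting action the stabilizer of a direction $\delta$ at $x$ is an increasing union
\begin{equation}\label{eq:germ}
\Stab(\delta)=\bigcup_n\Stab[x,y_n],
\end{equation}
where $y_n\in\delta$ tends monotonically to $x$ along an arc.

\subsection{Axes}

For the rest of Section~\ref{sec:nonnesting} the action is non-nesting. An element is \textbf{elliptic} if it fixes a point, and \textbf{hyperbolic} otherwise. Consider the condition
\begin{equation}\label{eq:axis}
gx\neq x\quad\text{and}\quad[x,gx]\cap[gx,g^2x]=\{gx\}.
\end{equation}
When it holds, the union $L$ of the arcs $g^n[x,gx]$, $n\in\Z$, is a topological line on which $g$ acts freely.

\begin{lem}\label{lem:axis}
If \eqref{eq:axis} holds, then $g$ is hyperbolic, and $L$ is a closed subtree contained in every $g$-invariant subtree. Every hyperbolic element satisfies \eqref{eq:axis} at some point. An elliptic element has a fixed point in every subtree that it preserves.
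\end{lem}

\begin{proof}
If $L$ were not closed, one of its half-lines would converge along an arc to a point $z$ fixed by $g$. Then $g$ or $g\inv$ would map $[z,x]$ properly into itself. So each point $y$ has a projection $p$ to $L$, and $[y,gy]$ contains $[p,gp]$. This proves the first assertion.

Let $Y$ be a $g$-invariant subtree, and let $x\in Y$ with $gx\neq x$. Let $m$ be the median of $g\inv x$, $x$, $gx$. Both $m$ and $gm$ lie in $[x,gx]$, which we order from $x$ to $gx$. If $gm\leq m$, then $g$ maps $[x,m]$ into $[x,gx]$ and has a fixed point there, by the intermediate value theorem. If $m<gm$, then $[gm,g^2m]\subseteq[gm,g^2x]$, and the latter meets $[x,gm]$ only at the median $gm$ of $x$, $gx$, $g^2x$. So \eqref{eq:axis} holds at $m$. The other two assertions follow.
\end{proof}

The line $L$ is the \textbf{axis} of $g$. We write $C_g$ for the axis if $g$ is hyperbolic, and for the fixed set if $g$ is elliptic. In both cases $C_g$ is a closed subtree.

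\begin{lem}\label{lem:bridge}
If $C_g$ and $C_h$ are disjoint, then $hg$ is hyperbolic and its axis contains their bridge.
\end{lem}

\begin{proof}
Let $[p,q]$ be the bridge, with $p\in C_g$. Let $\delta$ be the direction at $p$ containing $q$, and $\delta'$ the direction at $q$ containing $p$. We have $g\inv\delta\neq\delta$: this is clear if $g$ moves $p$, and follows from Lemma~\ref{lem:germ} otherwise. These two directions are based on $C_g$ and do not meet it, so they are disjoint. Likewise $h\delta'$ and $\delta'$ are disjoint.

Put $x=g\inv q$. The arc from $x$ to $hgx=hq$ passes in order through $g\inv p$, $p$ and $q$. In particular $x\in\delta'$, and the direction at $x$ containing $hgx$ is $g\inv\delta'$. Its image under $hg$ is $h\delta'$, which does not contain $x$. Thus $hg$ satisfies \eqref{eq:axis} at $x$.
\end{proof}

\subsection{The minimal subtree}

An action has \textbf{finite support} if there is a finite subtree $K$ such that every arc is covered by finitely many translates of $K$.

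\begin{prop}\label{prop:minimal}
Assume that $G$ is finitely generated and has no global fixed point. Then there is a smallest $G$-invariant subtree $\Tmin$. The action on $\Tmin$ has finite support, and each arc of $\Tmin$ is covered by finitely many axes. A finitely generated subgroup fixing a point of $T$ fixes a point of $\Tmin$.
\end{prop}

\begin{proof}
Let $S$ be a finite generating set. If all elements of $S$ are elliptic, two of them have disjoint fixed sets, by Helly's property. By Lemma~\ref{lem:bridge}, there is in any case a hyperbolic element $g$. Pick $x\in C_g$ and set
\[
K=\bigcup_{s\in S}[x,sx],\qquad \Tmin=G\cdot K.
\]
Since $S$ generates $G$, any two points of $\Tmin$ are joined by a finite chain of translates of $K$. So $\Tmin$ is a subtree and the action on it has finite support.

The segment $[x,sx]$ lies in the union of $C_g$, of $C_{sgs\inv}$, and of their bridge if they are disjoint. By Lemma~\ref{lem:bridge} it is covered by three axes. Hence each arc of $\Tmin$ is covered by finitely many axes. By Lemma~\ref{lem:axis}, $\Tmin$ lies in every invariant subtree.

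If a finitely generated subgroup fixes a point, the fixed sets of its generators meet each other. They also meet $\Tmin$, by Lemma~\ref{lem:axis}. Helly's property concludes the proof.
\end{proof}

\section{Paradoxical decompositions}\label{sec:paradox}

In Sections~\ref{sec:paradox} and~\ref{sec:length}, $G$ is any group acting by homeomorphisms on an $\R$-tree $T$.

\subsection{Multi-arcs}

A \textbf{multi-arc} $X$ is an abstract disjoint union of finitely many copies of arcs of $T$. We write $nX$ for the disjoint union of $n$ copies of $X$, and $\one_X:T\to\R$ for the sum of the indicator functions of its components.

We write $X\preceq X'$ if $X$ can be cut into finitely many arcs, and each of these can be moved by an element of $G$ into a component of $X'$, so that arcs placed in the same component do not overlap. This relation is transitive and compatible with disjoint unions.

If $\one_X\leq\one_{X'}$ outside a finite set, then $X\preceq X'$. To see this, subdivide all components so that any two of the resulting arcs of $T$ are equal or do not overlap, and compare multiplicities.

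\subsection{Finding a doubling arc}

\begin{prop}\label{prop:paradox}
If $3X\preceq X$ for some non-empty multi-arc $X$, then some arc of $T$ doubles.
\end{prop}

\begin{proof}
By hypothesis there are pairwise non-overlapping arcs $P_1,\dots,P_r$ in $X$ and embeddings $\varphi_j:P_j\to X$ with two properties. Each $\varphi_j$ is the restriction of an element of $G$. All but finitely many points of $X$ are interior to exactly three of the arcs $\varphi_j(P_j)$.

Let $w=j_1\cdots j_k$ be a word in the letters $1,\dots,r$. Let $P_w$ be the set of $x_1\in P_{j_1}$ for which the points $x_{i+1}=\varphi_{j_i}(x_i)$ satisfy $x_{i+1}\in P_{j_{i+1}}$ for all $i<k$. Let $Q_w\subseteq P_{j_k}$ be the set of the corresponding points $x_k$. Thus
\begin{equation}\label{eq:recursion}
Q_j=P_j,\qquad Q_{wj}=\varphi_{j_k}(Q_w)\cap P_j,
\end{equation}
and $Q_w$ is the image of $P_w$ by an element of $G$. We call $w$ \textbf{admissible} if $Q_w$ is an arc, and \textbf{full} if $Q_w=P_{j_k}$.

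Assume that no arc doubles. We make four observations.

\smallskip
(a) \emph{There are at least $3^k$ admissible words of length $k$.} All but finitely many points of $X$ can be pulled back $k$ times in $3^k$ ways, always staying in the interiors of the arcs involved. The corresponding words are distinct and admissible.

\smallskip
(b) \emph{An admissible word $w$ has at most two one-letter extensions which are admissible and not full.} Indeed, if $P_j$ overlaps the arc $\varphi_{j_k}(Q_w)$ and is not contained in it, then an endpoint of this arc is interior to $P_j$.

\smallskip
(c) \emph{If $w$ is full and ends with $j$, then $Q_{wu}=Q_{ju}$ for every word $u$.} This follows from \eqref{eq:recursion}.

\smallskip
(d) \emph{For given $j$ and $k$, at most one full word of length $k$ begins and ends with $j$.} If $w\neq w'$ are two such words, then $P_w$ and $P_{w'}$ are translates of $P_j$ contained in $P_j$. They do not overlap, as one sees at the first position where $w$ and $w'$ differ. So $P_j$ would double.

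\smallskip
Let $w$ be admissible of length $k$. Call a position in $w$ full if the prefix ending there is full; the first position is full. We cut $w$ into blocks as follows. A block starts at a full position, with some letter $j$. Its first part runs up to and including the last full position of $w$ with the letter $j$. Its second part is the maximal, possibly empty, run of non-full positions that follows. The next block starts immediately afterwards.

Different blocks start with different letters, so there are at most $r$ blocks. By (c), the first part of a block is a full word. By (d), it is determined by its first letter and its length. By (b), there are at most two choices for each letter of a second part, once the preceding letters are known. Hence the number of admissible words of length $k$ is at most
\[
r\,(rk^2)^r\,2^k.
\]
For large $k$ this contradicts (a).
\end{proof}

\section{Invariant lengths}\label{sec:length}

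\subsection{Existence}

A \textbf{length} on $T$ is a function $\ell$ from the set of arcs to $[0,+\infty)$ such that $\ell[x,z]=\ell[x,y]+\ell[y,z]$ whenever $y\in(x,z)$. We put $\ell[x,x]=0$.

\begin{thm}\label{thm:length}
Let a group $G$ act by homeomorphisms on an $\R$-tree $T$ which is not a point, with finite support. If no arc doubles, then $T$ carries a non-zero $G$-invariant length.
\end{thm}

\begin{proof}
Let $K$ be a finite subtree as in the definition of finite support. It is not a point, and we regard it as a non-empty multi-arc by cutting it at its branch points. Finite support means that each multi-arc $X$ satisfies $X\preceq mK$ for some $m$.

Let $\mathcal V$ be the real vector space spanned by the indicator functions of arcs. Equalities and inequalities in $\mathcal V$ are understood outside finite sets. Let $\mathcal W$ be the subspace spanned by the differences $\one_I-\one_{gI}$.

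We claim that no $w\in\mathcal W$ satisfies $w\geq\one_K$. Suppose that
\[
\sum_{i=1}^n c_i(\one_{I_i}-\one_{g_iI_i})\geq\one_K.
\]
This is a finite system of linear inequalities in the $c_i$ with integer coefficients, so it has a rational solution. After multiplying by a positive integer we have an integer solution. Replacing $(I_i,g_i)$ by $(g_iI_i,g_i\inv)$ when $c_i<0$, and repeating terms, we may assume that all $c_i$ are $1$.

Let $X$ be the disjoint union of the $I_i$, and $X'$ that of the $g_iI_i$. Then $\one_{X'}+\one_K\leq\one_X$, so $X$ is non-empty and
\[
X\sqcup K\preceq X'\sqcup K\preceq X.
\]
By induction $X\sqcup mK\preceq X$ for all $m$. As $3X\preceq mK$ for some $m$, we get $3X\preceq X$. This contradicts Proposition~\ref{prop:paradox} and proves the claim.

For $f\in\mathcal V$ define
\[
p(f)=\inf\{t\in\R\ :\ f\leq t\one_K+w\text{ for some }w\in\mathcal W\}.
\]
Finite support gives $p(f)<+\infty$. By the claim, $p(0)=0$ and $p(\one_K)=1$. It follows that $p$ is real-valued and sublinear. By the Hahn--Banach theorem there is a linear form $\lambda\leq p$ with $\lambda(\one_K)=1$. Since $p\leq 0$ on $\mathcal W$ and on non-positive functions, $\lambda$ vanishes on $\mathcal W$ and is non-negative on non-negative functions. Thus $\ell(I)=\lambda(\one_I)$ is a non-zero invariant length.
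\end{proof}

\subsection{Atoms}

Let $\ell$ be an invariant length. The \textbf{mass} of a direction $\delta$ at $x$ is
\[
m(\delta)=\inf_{y\in\delta}\ell[x,y].
\]
An \textbf{atom} is a direction of positive mass. If there is no atom, then $y\mapsto\ell[x,y]$ is continuous along every arc.

An arc carrying $n$ distinct translates of $\delta$ contains $n$ non-overlapping subarcs, one for each translate, of length at least $m(\delta)$. Therefore:
\begin{equation}\label{eq:atom}
\text{each arc carries only finitely many translates of a given atom.}
\end{equation}

As a first consequence, we get a criterion for an action to be isometric. Following Morgan \cite{morgan}, call an action \textbf{mixing} if, for any two arcs $I$ and $J$, finitely many translates of $I$ cover $J$.

\begin{cor}\label{cor:mixing}
For a mixing action of an arbitrary group, the following are equivalent:
\begin{enumerate}
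\item no arc doubles;
\item the action is non-nesting;
\item $T$ has an invariant $\R$-tree metric with the same arcs.
\end{enumerate}
\end{cor}

\begin{proof}
Only (1)$\Rightarrow$(3) needs an argument, and we may assume that $T$ is not a point. A mixing action has finite support, so Theorem~\ref{thm:length} provides $\ell$. By mixing, $\ell$ is positive on every arc. Again by mixing, every arc carries a translate of every direction, and thus infinitely many. By \eqref{eq:atom} there is no atom. Hence $d(x,y)=\ell[x,y]$ is the required metric.
\end{proof}

\section{Isometric actions}\label{sec:isometric}

In Sections~\ref{sec:noatom} and~\ref{sec:atom}, the action on $T$ is non-nesting. To a non-zero invariant length $\ell$ we associate the pseudo-metric $d(x,y)=\ell[x,y]$. It satisfies the four-point condition, because any four points of $T$ span a finite tree. We denote by $T_\ell$ the quotient metric space, on which $G$ acts by isometries, and by $\pi:T\to T_\ell$ the projection.

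\subsection{Lengths without atoms}\label{sec:noatom}

\begin{prop}\label{prop:noatom}
If $\ell$ has no atom, then $T_\ell$ is an $\R$-tree, and the stabilizer of each arc of $T_\ell$ fixes an arc of $T$.
\end{prop}

\begin{proof}
The map $\pi$ sends $[x,y]$ continuously and monotonically onto a geodesic from $\pi(x)$ to $\pi(y)$. So $T_\ell$ is geodesic, and hence an $\R$-tree.

Let $H$ fix an arc $[\pi(x),\pi(y)]$. All but countably many interior points of this arc have a single preimage in $[x,y]$. Let $u$ be such a preimage, and let $h\in H$. As $d(x,hx)=d(y,hy)=0$, the projections of $hx$ and $hy$ to $[x,y]$ are at $d$-distance zero from $x$ and $y$ respectively. So $u$ lies strictly between these projections, and therefore in $[hx,hy]$. Thus $h\inv u\in[x,y]$. Moreover $\pi(h\inv u)=h\inv\pi(u)=\pi(u)$, so $h\inv u=u$.

Hence $H$ fixes two points of $T$, and by Lemma~\ref{lem:germ} it fixes the arc between them.
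\end{proof}

\subsection{Lengths with an atom}\label{sec:atom}

Let $\delta$ be an atom of an invariant length. For an arc $I$, let $\ell_\delta(I)$ be the number of translates of $\delta$ carried by $I$. By \eqref{eq:atom} this is finite, and $\ell_\delta$ is a non-zero invariant length.

\begin{prop}\label{prop:atom}
The space $T_{\ell_\delta}$ is the vertex set of a simplicial $G$-tree whose edge stabilizers are the conjugates of $\Stab(\delta)$.
\end{prop}

\begin{proof}
The distance between two points counts the translates of $\delta$ containing exactly one of them. The translates carried by an arc $[x,y]$ cut it into an initial and a final part. Distinct translates give distinct cuts, because a direction does not contain its base point. So a point of $[x,y]$ lies between any two consecutive cuts. Hence $\pi[x,y]$ is a geodesic sequence of points at successive distances $1$. By the four-point condition, joining the points of $T_{\ell_\delta}$ at distance $1$ gives a tree.

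The two ends of an edge are separated by exactly one translate $\delta'$ of $\delta$. One end is the image of the base point of $\delta'$. The other is the common image of the points of $\delta'$ sufficiently close to the base point along any arc. This gives an equivariant bijection between edges and translates of $\delta$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated group with a non-nesting action on an $\R$-tree $T$, with no global fixed point. Then $G$ has a minimal isometric action on an $\R$-tree $T_0$, with no global fixed point, such that one of the following holds:
\begin{enumerate}
\item the stabilizer of each arc of $T_0$ fixes an arc of $T$;
\item $T_0$ is simplicial, and each edge stabilizer is the stabilizer of a direction of $T$, hence the union of an increasing sequence of arc stabilizers of $T$.
\end{enumerate}
Every subgroup fixing a point of the minimal subtree of $T$ fixes a point of $T_0$. This includes every finitely generated subgroup fixing a point of $T$.
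\end{thm}

\begin{proof}
By Proposition~\ref{prop:minimal} and Theorem~\ref{thm:length}, there is a non-zero invariant length $\ell$ on $\Tmin$. If it has no atom, let $T_0$ be the tree of Proposition~\ref{prop:noatom}; then (1) holds. If it has an atom $\delta$, replace $\ell$ by $\ell_\delta$ and let $T_0$ be the tree of Proposition~\ref{prop:atom}. A direction of $\Tmin$ has the same stabilizer as the direction of $T$ that contains it, so (2) holds by \eqref{eq:germ}.

In both cases we have an equivariant map $\pi:\Tmin\to T_0$. Together with Proposition~\ref{prop:minimal}, it gives the assertions on fixed points of subgroups.

Let $g$ be hyperbolic in $T$, and suppose that its axis contains an arc of positive length. For $x\in C_g$ we have $\ell[x,gx]>0$ and $d(x,g^nx)=|n|\,\ell[x,gx]$. So $g$ is a hyperbolic isometry of $T_0$, whose axis is spanned by $\pi(C_g)$. Each arc of $\Tmin$ can be cut into finitely many arcs lying in axes. Since $\ell$ is non-zero, it follows that $T_0$ is a non-empty union of axes of hyperbolic isometries. So the action on $T_0$ is minimal and has no global fixed point.
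\end{proof}

\begin{rem}
The proof shows that $T_0$ is a quotient of $\Tmin$, with edges filled in when there is an atom. One tree therefore serves for all finitely generated subgroups with a fixed point. Levitt's statement provides this for a prescribed finite family.
\end{rem}

\begin{cor}\label{cor:acc}
In Theorem~\ref{thm:main}, every finitely generated subgroup fixing an arc of $T_0$ fixes an arc of $T$. If increasing sequences of arc stabilizers of $T$ are eventually constant, the same holds for every subgroup. \qed
\end{cor}

\subsection{Splittings}

We use the following special case of Guirardel's theorem, which builds on the work of Rips and Sela.

\begin{thm}[{\cite[Main Theorem and Corollary~5.2]{guirardel}}]\label{thm:guirardel}
Let a finitely generated group act minimally by isometries on an $\R$-tree, with finite arc stabilizers and no global fixed point. Assume that along every decreasing sequence of arcs the stabilizers are eventually constant. Then either the tree is a line, or the group splits over a finite or two-ended subgroup.
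\end{thm}

\begin{cor}\label{cor:split}
Let $G$ be a finitely generated group with no infinite locally finite subgroup. Assume that $G$ has a non-nesting action on an $\R$-tree with finite arc stabilizers and no global fixed point. Then $G$ is virtually abelian, or splits over a finite or two-ended subgroup.
\end{cor}

\begin{proof}
Increasing sequences of finite subgroups of $G$ are eventually constant. By Corollary~\ref{cor:acc}, the tree $T_0$ satisfies the hypotheses of Theorem~\ref{thm:guirardel}. If $T_0$ is a line, then $G$ maps to the isometry group of $\R$ with finite kernel. Being finitely generated, it is then virtually abelian.
\end{proof}

A \textbf{dendrite} is a compact, connected, locally connected metrizable space containing no circle. It is homeomorphic to a compact $\R$-tree. A group acts on it as a \textbf{convergence group} if every sequence of distinct elements has a subsequence $(g_n)$ for which there are points $\alpha,\beta$ with $g_n\to\alpha$ uniformly on compact sets avoiding $\beta$. In that case $g_n\inv\to\beta$ away from $\alpha$.

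\begin{cor}\label{cor:dendrite}
Let $G$ be a finitely generated group with no infinite locally finite subgroup. If $G$ acts as a convergence group on a dendrite with no global fixed point, then $G$ splits over a finite or two-ended subgroup.
\end{cor}

\begin{proof}
Let $D$ be the dendrite and $T$ its set of cut points, which is an invariant subtree. Only finitely many elements fix three given points, so arc stabilizers are finite.

As in \cite{bowditch}, the action on $T$ is non-nesting. Otherwise, take $h$ and $[x,y]\subseteq T$ as in Lemma~\ref{lem:germ}(3), and let $\alpha,\beta$ be given by a subsequence of $(h^n)$. All points of $[x,y]$ tend to $x$, so $\alpha=x$. Let $\delta$ be the direction of $D$ at $x$ containing $y$. As $x$ is a cut point, there is $z\notin\delta\cup\{x\}$. The points $h^{-n}z$ avoid the open set $\delta$, so $\beta\notin\delta$. The points $h^{-n}y$ lie in $\{w: y\in[x,w]\}$, a closed subset of $D$ contained in $\delta$. So $\beta\in\delta$, a contradiction.

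By Corollary~\ref{cor:split}, it remains to treat the case where $G$ has an abelian subgroup $Z$ of finite index. By Proposition~\ref{prop:minimal}, $Z$ contains a hyperbolic element $g$. It preserves $C_g$ and fixes its two endpoints in $D$. Pick $x\in C_g$. Each coset of $\langle g\rangle$ in $Z$ has a representative sending $x$ into $[x,gx]$. By the convergence property, applied to $x$ and the two endpoints, there are finitely many such elements. So $G$ is two-ended and splits over a finite subgroup.
\end{proof}

\section{A counterexample}\label{sec:example}

We now show that germs of arcs cannot be replaced by arcs. The idea is to take a simplicial tree with a ray that cannot be folded, and to attach a group to the end of this ray. The end is then an ordinary point for the topology, but no invariant metric can bring it to a finite distance.

\subsection{The group}

Let $V=\SL_3(\Z[1/2])$. This is a lattice in $\SL_3(\R)\times\SL_3(\Q_2)$, so it has Kazhdan's property (T). Hence it is finitely generated, and each of its isometric actions on an $\R$-tree has a fixed point (see \cite{hv}; for a finitely generated group, a fixed point in the completion yields one in the tree).

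Let $u(t)\in V$ be the elementary matrix with entry $t$ in position $(1,2)$. It commutes with $\varepsilon=\diag(-1,-1,1)$. For $k\in\{2,4\}$ put
\[
a=\varepsilon u(1),\qquad g_k=\diag(1/k,1,k),\qquad b_k=g_kag_k\inv=\varepsilon u(1/k).
\]
Since $k$ is even, $ab_k^{-k}=\varepsilon$. So the infinite group $\langle a,b_k\rangle$ has torsion and is not cyclic. Moreover $a^2=b_k^{2k}$, and this element generates $\langle a\rangle\cap\langle b_k\rangle$.

Consider the HNN extension
\[
A=\langle V,s\mid sas\inv=a\rangle
\]
and its Bass--Serre tree $\Sigma$ \cite{serre}. Let $v$ be the vertex with stabilizer $V$. The edge $[v,sv]$ has stabilizer $\langle a\rangle$.

Fix a sequence $(k_n)_{n\geq1}$ in $\{2,4\}$ which is not eventually periodic. Define
\[
h_0=1,\qquad h_n=h_{n-1}sg_{k_n},\qquad a_n=h_nah_n\inv,\qquad e_n=[h_nv,h_{n+1}v].
\]
The edge $e_n$ is the image of $[v,sv]$ by $h_n$, so its stabilizer is $\langle a_n\rangle$. Conjugation by $h_{n-1}s$ sends $(a,b_{k_n})$ to $(a_{n-1},a_n)$. Therefore
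\begin{equation}\label{eq:ray}
\begin{gathered}
\langle a_{n-1},a_n\rangle\text{ is not cyclic},\\
a_{n-1}^2=a_n^{2k_n},\qquad
\langle a_{n-1}\rangle\cap\langle a_n\rangle=\langle a_{n-1}^2\rangle.
\end{gathered}
\end{equation}
In particular $e_{n-1}\neq e_n$, and these edges form a ray. Let $\xi$ be its end.

\begin{lem}\label{lem:end}
The stabilizer of $\xi$ in $A$ is $E=\bigcup_n\langle a_n^2\rangle$, which is isomorphic to $\Z[1/2]$. Each element of $E$ fixes a subray converging to $\xi$.
\end{lem}

\begin{proof}
By \eqref{eq:ray}, the elements fixing $e_m$ for all $m\geq n$ form the group $\langle a_n^2\rangle$. These infinite cyclic groups increase, with successive indices $2$ or $4$.

An element fixing $\xi$ sends $e_n$ to $e_{n+j}$ for some integer $j$ and all large $n$. It preserves the index of $\Stab(e_{n-1})\cap\Stab(e_n)$ in $\Stab(e_n)$, which is $2k_n$. As $(k_n)$ is not eventually periodic, $j=0$.
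\end{proof}

Let $V'$ be another copy of $V$, and identify $E$ with its subgroup $u(\Z[1/2])$. Our group is
\[
G=A*_EV'.
\]
It is finitely generated, because $A$ and $V'$ are.

\subsection{The tree}

Let $\Sigma^+$ be obtained from $\Sigma$ by adding the ends in the orbit $A\xi$, a ray together with its end being regarded as an arc. Consider the Bass--Serre tree of the amalgam $G$. By Lemma~\ref{lem:end}, the edges at the vertex fixed by $A$ are in equivariant bijection with $A\xi$.

Replace each vertex of type $A$ by a copy of $\Sigma^+$, and identify each added end with the corresponding neighbouring vertex of type $V'$. We obtain a set $T$ in which any two points are joined by a unique arc. The group $G$ acts on $T$ and preserves arcs with their natural orders.

\begin{lem}\label{lem:metric}
There is an $\R$-tree metric on $T$ with these arcs for which $G$ acts by homeomorphisms.
\end{lem}

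\begin{proof}
The set $T$ is spanned by countably many points. So it is an increasing union of finite trees $K_n$, where $K_{n+1}$ is obtained by attaching one arc to $K_n$. Identify this arc with an interval of length $2^{-n}$. This makes $T$ an $\R$-tree of finite total length.

Given $x\in T$ and $r>0$, choose $n$ such that $x\in K_n$ and $T\smallsetminus K_n$ has total length less than $r$. Only finitely many points of $K_n$ are at distance $r$ from $x$. At each of them take the direction containing $x$. The intersection of these directions lies in the ball of radius $2r$ about $x$. Hence directions generate the topology. Since $G$ permutes them, it acts by homeomorphisms.
\end{proof}

\subsection{Isometric actions of the group}

\begin{thm}\label{thm:example}
There is a finitely generated group $G$ with the following properties.
\begin{enumerate}
\item $G$ has a non-nesting action on an $\R$-tree with cyclic arc stabilizers and no global fixed point.
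\item Every isometric action of $G$ on an $\R$-tree with cyclic arc stabilizers has a global fixed point.
\end{enumerate}
\end{thm}

\begin{proof}
We take the group and the tree constructed above.

(1) Every arc of $T$ overlaps an edge of a copy of $\Sigma$. Its stabilizer therefore lies in a conjugate of $\langle a\rangle$. The group $A$ fixes no point of the closed subtree $\Sigma^+$. By projection, it fixes no point of $T$.

We check condition (2) of Lemma~\ref{lem:germ}. An element preserving a direction based in a copy of $\Sigma$ acts on this copy by a simplicial automorphism, so it fixes an initial arc of the direction. The directions at a point of type $V'$ correspond to the copies of $\Sigma^+$ attached there. Their stabilizers are conjugates of $E$, and Lemma~\ref{lem:end} applies. So the action is non-nesting.

(2) Let $G$ act isometrically on an $\R$-tree with cyclic arc stabilizers. Let $p$ be a point fixed by $V$ and $p'$ a point fixed by $V'$. Put $p_n=h_np$. Since $a$ commutes with $s$, it fixes $[p,sp]$. Thus $a_n$ fixes $[p_n,p_{n+1}]=h_n[p,sp]$, and all these segments have the same length.

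Suppose that $sp\neq p$. If two consecutive segments overlapped, their common arc would be fixed by the non-cyclic group $\langle a_{n-1},a_n\rangle$. So they do not, and the points $p_n$ go to infinity along a geodesic ray. Let $\eta$ be its end. By \eqref{eq:ray}, the element $a_n^2$ fixes $p_m$ for all $m\geq n$. It also fixes $p'$, because $E\subseteq V'$. Hence it fixes the ray $[p',\eta)$. As this holds for all $n$, the non-cyclic group $E$ fixes an arc, a contradiction.

So $sp=p$, and $A$ fixes $p$. Then $E$ fixes $[p,p']$, which forces $p=p'$. This point is fixed by $G$.
\end{proof}

A subgroup fixing an arc of $T$ is cyclic, so the conclusion of Levitt's theorem is false for $G$. The splitting $A*_EV'$ is of the kind described in case (2) of Theorem~\ref{thm:main}.

\section{Summary}

Let $G$ have a non-nesting action on an $\R$-tree $T$, with no global fixed point. The table records what can be required of the arc stabilizers in an isometric action of $G$ with no global fixed point.

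\medskip
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{0.38\textwidth}|p{0.34\textwidth}|p{0.17\textwidth}|}
\hline
\textbf{Hypothesis} & \textbf{Arc stabilizers} & \textbf{Reference}\\
\hline\hline
$G$ finitely presented & fix arcs of $T$ & \cite{levitt}\\
\hline
$G$ finitely generated, ascending chain condition on arc stabilizers & fix arcs of $T$ & Corollary~\ref{cor:acc}\\
\hline
$G$ finitely generated & fix arcs or directions of $T$, and arcs alone may not suffice & Theorems~\ref{thm:main} and~\ref{thm:example}\\
\hline
$G$ arbitrary, action mixing & are exactly those of $T$ & Corollary~\ref{cor:mixing}\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{bowditch}
B.~H. Bowditch, \emph{Treelike structures arising from continua and convergence groups}, Mem. Amer. Math. Soc. \textbf{139} (1999), no.~662.

\bibitem{bc}
B.~H. Bowditch and J.~Crisp, \emph{Archimedean actions on median pretrees}, Math. Proc. Cambridge Philos. Soc. \textbf{130} (2001).

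\bibitem{dh}
A.~Dasgupta and G.~C. Hruska, \emph{Local connectedness of boundaries for relatively hyperbolic groups}, J. Topol. \textbf{17} (2024).

\bibitem{guirardel}
V.~Guirardel, \emph{Actions of finitely generated groups on $\R$-trees}, Ann. Inst. Fourier (Grenoble) \textbf{58} (2008), 159--211.

\bibitem{hv}
P.~de~la~Harpe and A.~Valette, \emph{La propri\'et\'e (T) de Kazhdan pour les groupes localement compacts}, Ast\'erisque \textbf{175} (1989).

\bibitem{levitt}
G.~Levitt, \emph{Non-nesting actions on real trees}, Bull. London Math. Soc. \textbf{30} (1998), 46--54.

\bibitem{ms}
M.~Misiurewicz and W.~Szlenk, \emph{Entropy of piecewise monotone mappings}, Studia Math. \textbf{67} (1980), 45--63.

\bibitem{morgan}
J.~W. Morgan, \emph{Ergodic theory and free actions of groups on $\R$-trees}, Invent. Math. \textbf{94} (1988), 605--622.

\bibitem{navas}
A.~Navas, \emph{Groups of circle diffeomorphisms}, University of Chicago Press, 2011.

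\bibitem{sacksteder}
R.~Sacksteder, \emph{Foliations and pseudogroups}, Amer. J. Math. \textbf{87} (1965), 79--102.

\bibitem{serre}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{stalder}
Y.~Stalder, \emph{Fixed point properties in the space of marked groups}, in: Limits of graphs in group theory and computer science, EPFL Press, 2009.

\bibitem{swarup}
G.~A. Swarup, \emph{On the cut point conjecture}, Electron. Res. Announc. Amer. Math. Soc. \textbf{2} (1996), 98--100.

\bibitem{tarski}
A.~Tarski, \emph{Algebraische Fassung des Ma{\ss}problems}, Fund. Math. \textbf{31} (1938), 47--66.

\end{thebibliography}

\end{document}
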